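\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tp}{\mathrm{top}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\tidy}{\mathsf{tidy}}
\newcommand{\splt}{\mathsf{split}}
\newcommand{\stage}{\mathsf{stage}}
\newcommand{\sweep}{\mathsf{sweep}}
\newcommand{\resolve}{\mathsf{resolve}}
\newcommand{\audit}{\mathsf{audit}}
\newcommand{\peel}{\mathsf{peel}}

\title{Subquadratic Query Complexity for Learning Decision-Tree Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ points in $\mathbb{R}^d$ is labeled by an unknown decision tree whose $k$ leaves carry distinct labels. How many label queries are needed to label the whole set? Black, Mazumdar, Saha and So (2026) proved bounds of $2^{O(k)}(d+\log n)$ and $\Omega(k(d+\log(n/k)))$, and asked for the true dependence on $k$. We show that it is subquadratic. Up to factors polylogarithmic in $kd$, every tree can be learned with $k^{5/3}(d+\log n)$ queries, and with $k^{3/2}d$ queries when $d\ge k^{3/2}\log n$. For decision lists we give a deterministic learner with $O(k\log n+kd\log k)$ queries, which is optimal up to the factor $\log k$. Near-optimality extends to all trees with polylogarithmically many branching nodes on each path, including balanced trees. For general trees the optimal exponent of $k$ remains open.
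\end{abstract}

\tableofcontents

\section{Introduction}

In exact pool-based active learning, a learner sees a set $X\subset\mathbb{R}^d$ of $n$ points but not their labeling $f:X\to[k]$. It may ask for $f(x)$ at points $x\in X$ of its choice, and it must output all of $f$. No assumption is made on $X$.

We study labelings induced by decision trees. Each internal node compares one coordinate with a threshold, there are at most $k$ leaves, and different leaves have different labels. Call a node \emph{branching} if neither of its children is a leaf. We consider three classes, each containing the next.
\begin{itemize}
\item \textbf{General trees.} The shape is arbitrary.
\item \textbf{Trees of branching depth $b$.} Every root-to-leaf path has at most $b$ internal branching nodes. A balanced tree has $b=O(\log k)$.
\item \textbf{Decision lists.} This is the case $b=0$.
\end{itemize}

Black, Mazumdar, Saha and So \cite{BMSS26} showed that learning arbitrary box partitions takes $\Theta(kd\log(1+n/kd))$ queries, whereas for trees the dimension and $\log n$ contribute additively. Their bounds are $2^{O(k)}(d+\log n)$ for trees and $O(k^2(d+\log n))$ for lists. They also proved a lower bound of $\Omega(k(d+\log(n/k)))$ for lists when $n\ge d(k-1)$, and left the dependence on $k$ as an open question.

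There is a natural obstacle at $k^2d$. Checking a proposed labeling takes about $kd$ queries, one for each face of each class. A failed check may expose just one node of the tree, and the points behind that node may belong to all the remaining classes, which then have to be checked again. The results below get past this obstacle.

\subsection{Main Results}

Throughout, $k,d\ge2$ and $n\ge k$, and $\widetilde O$ hides factors polylogarithmic in $kd$ only. All our learners always output the correct labeling. For the randomized ones we bound the expected number of queries.

The first result holds for every tree and all values of the parameters. It is proved in Section~\ref{sec:general}.

\begin{theorem}[General Trees]\label{thm:main}
There is a randomized algorithm that learns any labeling induced by a $k$-leaf decision tree using
\[
O\Big(\big(k\log n+k^{5/3}d^{2/3}(d+\log n)^{1/3}\big)\log^4(kd)\Big)
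\]
queries in expectation. In particular, $\widetilde O(k^{5/3}(d+\log n))$ queries suffice.
\end{theorem}

The exponent improves when the dimension is the dominant parameter (Section~\ref{sec:high}).

\begin{theorem}[High Dimension]\label{thm:high}
There is a randomized algorithm that learns any labeling induced by a $k$-leaf decision tree using
\[
O\big(k^{3/2}d\log(kd)+k^3\log(nd)\log d\big)
\]
queries in expectation. This is $\widetilde O(k^{3/2}d)$ when $d\ge k^{3/2}\log n$.
\end{theorem}

For the two more structured classes we obtain a nearly linear dependence on $k$ (Section~\ref{sec:lists}).

\begin{theorem}[Lists and Small Branching Depth]\label{thm:lists}
There is a deterministic algorithm that learns any $k$-leaf decision list using
\[
O(k\log n+kd\log k)\ \text{ queries.}
\]
There is a deterministic algorithm that learns any $k$-leaf tree of branching depth $b$, without knowing $b$, using $O(k\log n+(b+1)kd\log^2k)$ queries.
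\end{theorem}

Suppose $n\ge\max\{k^2,kd\}$. The lower bound of \cite{BMSS26} then shows that the term $k\log n$ is optimal, and that the term involving $d$ is optimal up to $\mathrm{polylog}(k)$ whenever $b\le\mathrm{polylog}(k)$. Table~\ref{tab:summary} collects the bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Class} & \textbf{Additive bound in \cite{BMSS26}} & \textbf{New bound} & \textbf{Result}\\
\midrule
Trees & $2^{O(k)}(d+\log n)$ & $\widetilde O(k^{5/3}(d+\log n))$ & Theorem~\ref{thm:main}\\
Trees, $d\ge k^{3/2}\log n$ & $2^{O(k)}d$ & $\widetilde O(k^{3/2}d)$ & Theorem~\ref{thm:high}\\
Branching depth $b$ & $2^{O(k)}(d+\log n)$ & $O(k\log n+(b+1)kd\log^2k)$ & Theorem~\ref{thm:lists}\\
Lists & $O(k^2(d+\log n))$ & $O(k\log n+kd\log k)$ & Theorem~\ref{thm:lists}\\
\bottomrule
\end{tabular}
\caption{Upper bounds. The lower bound $\Omega(k(d+\log(n/k)))$ of \cite{BMSS26} applies to every row.}
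\label{tab:summary}
\end{table}

\subsection{Technical Overview}

\paragraph{One budget for all binary searches.} All subroutines share a single halving predictor, which is wrong on only $O(k\log(nd))$ queries during the entire run. Instead of searching for a threshold, a subroutine asks the predictor where it lies and checks the answer with two queries. So $\log n$ enters only through the cost of recovering from a mistake.

\paragraph{Progress that cannot be lost.} The learner keeps a partition of $X$ into cells. Our measure of a cell is the size of the smallest subtree containing it. Cutting a cell, even in a wrong place, never increases this measure. Neither does merging two cells that share a label increase the larger of their measures. We can therefore cut along many candidate thresholds and then merge back to $k$ cells. Each round costs $\widetilde O(kd)$ queries, apart from charges paid globally, and lowers the largest measure by a parameter $J$. There are $k/J$ rounds.

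\paragraph{General trees.} The nodes that split off the first $J$ labels of a cell can be found by looking only at the first $J+1$ labels along each axis. This costs $O(J^2d)$ queries, which is affordable for a cell with at least $J^2$ labels. A cell with fewer labels is solved completely, one label at a time. A label that has to be treated twice points to an error that went unnoticed earlier. We learn from each such error by reweighting the coordinates, separately for each label. Every node is remembered by the labels on its smaller side, so each label has only $\log k$ coordinates to learn. There are then $\widetilde O(k)$ such errors overall, at a cost of $\widetilde O(J^2d)$ each. The total is
\[
\widetilde O\big(k^2d/J+kJ^2(d+\log n)\big).
\]
In high dimension we can afford one weight vector for the whole tree. An unnoticed error then costs only $O(Jd)$, which gives the exponent $3/2$.

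\paragraph{Lists.} To remove the first $2t$ labels of a list, we remove the first $t$, check the result to depth $2t+1$ along each axis, and recurse on what is left. The first call also returns many spurious pieces, and we cannot tell which they are. The check guarantees that the surviving ones do no harm to the next $t$ labels. The cost obeys $Q(2t)\le2Q(t)+O(td)$.

\subsection{Open Questions}

We have not determined the query complexity of general trees.
\begin{itemize}
\item \emph{Is $\widetilde O(k(d+\log n))$ possible for every tree?} The exponent of $k$ lies between $1$ and $5/3$, and between $1$ and $3/2$ in high dimension. A first test case is a path of $\sqrt k$ nodes, each carrying a list of $\sqrt k$ leaves.
\item \emph{Can the bounds be achieved in polynomial time?} Our predictor enumerates $(nd)^{O(k)}$ labelings. Every other step is efficient.
\end{itemize}

\subsection{Related Work}

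The closest work is \cite{BMSS26}, which builds on the optimal $O(d+\log n)$ learner for stumps in \cite{BLMSS26}. We borrow the certification of a set by its extreme points from the former, and the pairwise elimination of candidates from the latter. Bounds in which $d$ multiplies $\log n$ come from the algorithm CAL \cite{CAL94,BMSS26} and from \cite{BCLP24}. See \cite{HY15} for the general minimax theory of active learning.

Several ingredients are classical. The halving predictor is analyzed in \cite{Lit88}, and its use with membership queries in \cite{Heg95}. Doubling the weight of a light set of violated constraints is the technique of Clarkson \cite{Cla95}, a relative of Winnow \cite{Lit88}. Charging a node to its smaller side is the heavy-path argument of \cite{ST83}. The recursion for lists is in the spirit of the logarithmic method of \cite{BS80}.

\paragraph{Notation.} Logarithms are base $2$. Fix a tree inducing $f$ in which every leaf receives a point of $X$, and identify leaves with their labels. For a node $v$, let $X_v$ be the set of points reaching $v$, let $|v|$ be the number of leaves below $v$, and let $i(v)$ be the coordinate used at $v$. For nonempty $Z\subseteq X$, let $\tp(Z)$ be the lowest node $v$ with $Z\subseteq X_v$. The set $Z$ is \emph{pure} if $\tp(Z)$ is a leaf.

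Each coordinate orders $X$, with ties broken once and for all. A \emph{direction} is one of these $d$ orders or its reverse. For every child $u$ of a node $v$, there is a direction in which all of $X_v\setminus X_u$ precedes all of $X_u$.

\section{Basic Tools}\label{sec:tools}

\subsection{Tests and Predictions}

To \emph{test} a nonempty set $B$ with label $z$ in a coordinate or direction is to query the first and last points of $B$ in that order. The test \emph{passes} if both have label $z$. Let $\Fail(B,z)\subseteq[d]$ be the set of coordinates in which it does not pass. This set can be computed with $2d$ queries.

\begin{lemma}\label{lem:test}
Let $z$ be a leaf. If $B$ contains a point of label $y\ne z$, then $i(\lca(y,z))\in\Fail(B,z)$. In particular, $\Fail(B,z)=\emptyset$ implies $B\subseteq X_z$.
\end{lemma}
\begin{proof}
Orient this coordinate so that $X_z$ precedes $X_y$. The last point of $B$ comes no earlier than a point of $X_y$, so it is not in $X_z$.
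\end{proof}

Let $\mathcal C$ be the set of labelings of $X$ induced by trees with at most $k$ leaves. Counting shapes, labels, coordinates and thresholds gives $|\mathcal C|\le k(4kdn)^k$. Put
\[
M=\log|\mathcal C|=O(k\log(nd)).
\]
We maintain one global \emph{predictor} $g:X\to[k]$. A query $x$ is a \emph{mistake} if $f(x)\ne g(x)$. At the start and after each mistake, $g$ is reset to the pointwise plurality vote of the members of $\mathcal C$ that agree with all answers so far. It does not change at any other time. Thus $g$ always agrees with $f$ on all queried points. Each mistake eliminates at least half of the voters and never eliminates $f$, so
\[
\text{there are at most $M$ mistakes in the entire run.}
\]

Each subroutine receives a set $Z$ and queries only points of $Z$. A label is \emph{seen} once a query \emph{of the current call} has returned it. The \emph{predicted classes} are the nonempty sets $G_y=\{x\in Z:g(x)=y\}$, and $G_y$ is always tested with label $y$. A failed test of a current predicted class is a mistake.

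\subsection{Splitting a Set}

A set $L\subseteq Z$ is \emph{closed} if no label occurs in both $L$ and $Z\setminus L$. A partition of $Z$ \emph{respects} $L$ if $L$ is a union of parts. A \emph{cell} is a set together with a queried point in it, whose label is the \emph{name} of the cell.

A call may store partitions of $Z$, which we call \emph{records}. They protect what has been learned from later changes of $g$.

\begin{mdframed}
$\tidy$: apply the following rules until neither applies.
\begin{enumerate}
\item If the label of some predicted class is not yet seen, query a point of that class.
\item If two different parts of a record contain points $x,x'$ with $g(x)=g(x')$, query both. If $f(x)=f(x')$, merge these two parts.
\end{enumerate}
\end{mdframed}

Each use of rule 1 is a mistake or shows a new label. Each use of rule 2 contains a mistake or performs a merge. When $\tidy$ ends, every predicted class $G_y$ contains a queried point of label $y$, so it is a cell named $y$.

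\begin{lemma}\label{lem:record}
If a record respects a closed set $L$ when it is stored, then the predicted classes respect $L$ at the end of every later $\tidy$ of the call.
\end{lemma}
\begin{proof}
Parts are merged only if they share a label, so the record continues to respect $L$. When rule 2 does not apply, each predicted class lies inside one part of the record.
\end{proof}

The next procedure separates the two sides of $\tp(Z)$ without identifying its coordinate.

\begin{mdframed}
$\splt(Z)$:
\begin{enumerate}
\item For each coordinate, divide $Z$ into consecutive blocks as follows, and store the result as a record. Let $x$ be the first point of $Z$. Query it and set $S=\{f(x)\}$.
\begin{enumerate}
\item Let $x'$ be the last point of $Z$ with $g(x')\in S$. Query $x'$, and its successor in $Z$ if there is one. If a mistake occurs, repeat (a).
\item Make the points from $x$ to $x'$ a block. If $x'$ has a successor, let it be the new $x$, add its label to $S$, and go to (a).
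\end{enumerate}
\item Run $\tidy$ and return the predicted classes.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:split}
If $Z$ is not pure, every cell returned by $\splt(Z)$ lies in $X_u$ for a child $u$ of $\tp(Z)$. A run that sees at most $s$ labels and makes $\mu$ mistakes uses $O(sd+\mu)$ queries.
\end{lemma}
\begin{proof}
Since $g(x)=f(x)\in S$, the point $x'$ exists and is no earlier than $x$. When a block is formed, $f(x')\in S$, so $x'$ shares its label with a point no later than $x$. A closed prefix of $Z$ that contains $x$ must therefore contain $x'$. Hence the record respects every closed prefix. In coordinate $i(\tp(Z))$ one side of $\tp(Z)$ is a closed prefix, and Lemma~\ref{lem:record} applies.

In (b) the successor has a label outside $S$, so each record has at most $s$ blocks. Step 1 costs $O(1)$ per block and per mistake. Step 2 performs at most $sd$ merges and shows at most $s$ new labels.
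\end{proof}

\subsection{Processing Many Cells}

There may be $k$ cells with $k$ labels each, and then we cannot afford to treat them separately. Merging solves this problem.

\begin{lemma}\label{lem:merge}
If some label occurs in both $Z$ and $Z'$, then $\tp(Z\cup Z')\in\{\tp(Z),\tp(Z')\}$.
\end{lemma}
\begin{proof}
Both nodes lie on the path from the root to that label. The higher one is $\tp(Z\cup Z')$.
\end{proof}

Let $A$ be a procedure that partitions its input into cells. It may depend on the parameter $s$ below.

\begin{mdframed}
$\stage(A)$: the input is a partition of $X$ into cells with distinct names. All of them are \emph{active}.
\begin{enumerate}
\item For $s=2,4,8,\dots$, while active sets remain:
\begin{enumerate}
\item Run $A$ on each active set with \emph{cap} $s$: interrupt the run as soon as it has seen $s$ labels.
\item Set aside the cells returned by the runs that finished.
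\item Join two interrupted sets if their runs saw a common label. The unions of the connected components are the new active sets.
\end{enumerate}
\item Merge the set-aside cells with equal names, and return the resulting partition of $X$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:stage}
In $\stage(A)$ every cap satisfies $s\le2k$, and there are at most $2k/s$ runs with cap $s$. So the caps of all runs sum to $O(k\log k)$. Every set given to $A$ has the same top as some input cell. Every output cell has the same top as some cell returned by $A$.
\end{lemma}
\begin{proof}
No run with $s>k$ is interrupted. There are at most $k$ runs with $s=2$. For $s>2$, at least $s/2$ labels were seen in each active set at the previous cap, and these label sets are disjoint for different active sets. The statements about tops follow from Lemma~\ref{lem:merge}, by merging one set at a time.
\end{proof}

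\section{General Decision Trees}\label{sec:general}

In this section we prove Theorem~\ref{thm:main}. Fix an integer $1\le J\le k$.

\subsection{Reduction to a Single Step}

\begin{definition}
A descendant $u$ of $\tp(Z)$ is \emph{high for $Z$} if $|u|\ge|\tp(Z)|-J$. A procedure is a \emph{$J$-step} if, whenever it finishes on $Z$, its output respects $Z\cap X_u$ for every $u$ that is high for $Z$.
\end{definition}

The learner starts from the single cell $X$, named by one query. A \emph{round} consists of $\stage(A)$ for a $J$-step $A$, followed by $\stage(\splt)$.

\begin{lemma}\label{lem:rounds}
After $\lceil k/J\rceil$ rounds all cells are pure, so their names determine $f$. The calls to $\splt$ use $O(k^2d\log k/J+M)$ queries in total.
\end{lemma}
\begin{proof}
Suppose every cell has $|\tp|\le h$ at the start of a round. Then so does every set $Z$ given to $A$. Let $C$ be an impure cell returned on $Z$. It meets both children of $\tp(C)$, so neither child is high for $Z$. Both children therefore have fewer than $h-J$ leaves.

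This is a property of $\tp(C)$ alone. By Lemma~\ref{lem:stage} it holds for every impure set given to $\splt$. By Lemmas~\ref{lem:split} and~\ref{lem:stage}, every cell at the end of the round is pure or has $|\tp|<h-J$. The same two lemmas give the query bound.
\end{proof}

We give two $J$-steps, one for large caps and one for small caps.

\subsection{Sets with Many Labels}

Given a direction, sort the predicted classes by their first points. The \emph{window} consists of the first $J+1$ classes, or of all classes if there are fewer. For a node $u$ with parent $u^+$, write $L_u=Z\cap(X_{u^+}\setminus X_u)$. This set is closed.

\begin{lemma}[Window Lemma]\label{lem:window}
Let $u\ne\tp(Z)$ be high for $Z$, and take a direction in which $L_u$ precedes $X_u$. Suppose that the predicted classes respect $Z\cap X_{u^+}$ and that every class in the window passes its test in this direction. Then $L_u$ is a union of classes in the window.
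\end{lemma}
\begin{proof}
Let $G_y$ meet $L_u$. Then $G_y\subseteq X_{u^+}$, so its first point lies in $L_u$. Suppose $G_y$ is not in the window. The first points of the window's classes then have $J+1$ distinct labels, and they all precede a point of $L_u$. So none of them is in $X_u$. This is impossible, because at most $J$ leaves below $\tp(Z)$ are not below $u$.

Hence $G_y$ is in the window and passes. Its last point has the same label as its first, and so lies in $L_u$. All of $G_y$ therefore precedes $X_u$, which gives $G_y\subseteq L_u$.
\end{proof}

\begin{mdframed}
$\sweep(Z)$:
\begin{enumerate}
\item Make $J$ passes over the $2d$ directions. For each direction:
\begin{enumerate}
\item Run $\tidy$, then test the classes in the window. At the first mistake in these tests, repeat (a).
\item Store a record whose parts are the classes in the window and the rest of $Z$.
\end{enumerate}
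\item Run $\tidy$ and return the predicted classes.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:sweep}
$\sweep$ is a $J$-step. A run with cap $s$ and $\mu$ mistakes uses $O(J^2d+s+J\mu)$ queries.
\end{lemma}
\begin{proof}
Let $\tp(Z)=u_0,u_1,\dots,u_m$ be the path to a high node. All these nodes are high, and $m\le J$. We show by induction that pass $j\le m$ stores a record respecting $L_{u_j}$.

Consider step (b) of pass $j$, for a direction in which $L_{u_j}$ precedes $X_{u_j}$. The predictor has not changed since the last $\tidy$. By induction and Lemma~\ref{lem:record}, the predicted classes respect $L_{u_1},\dots,L_{u_{j-1}}$. They therefore respect the complement of the union of these sets, which is $Z\cap X_{u_{j-1}}$. By Lemma~\ref{lem:window}, the new record respects $L_{u_j}$. This completes the induction, and the same reasoning shows that the output respects $Z\cap X_{u_m}$.

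There are $2dJ$ records with at most $J+2$ parts each, so $\tidy$ costs $O(J^2d+s+\mu)$ in total. Step (a) is executed at most $2dJ+\mu$ times, with at most $J+1$ tests each time.
\end{proof}

\subsection{Sets with Few Labels}

Before testing a class in all coordinates, we test it in a few coordinates drawn from distributions learned from earlier errors.

A \emph{screening} with threshold $\theta$ is given by a list of pairs $(G_z,p)$, where $G_z$ is a predicted class and $p$ is a distribution on $[d]$. For each pair, $G_z$ is tested in $r=\lceil\ln(2d)/\theta\rceil$ coordinates drawn independently from $p$. The screening stops at its first mistake. It is \emph{clean} if no mistake occurs. It is \emph{fooled} if it is clean although $p(\Fail(G_z,z))>\theta$ for some listed pair. We only screen when all predicted labels have been seen, so the cap can interrupt a screening only at a mistake.

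\begin{lemma}\label{lem:screen}
If a learner performs a bounded number of screenings, the expected number of fooled ones is at most $M/d$.
\end{lemma}
\begin{proof}
Let $E$ count the screenings that list a pair with $p(\Fail(G_z,z))>\theta$, and let $F$ count the fooled ones. Conditioned on the past, each screening counted by $E$ is clean with probability at most $(1-\theta)^r\le1/(2d)$. So $\mathbb E F\le\mathbb E E/(2d)$. The ones that are not clean contain a mistake, so $E\le M+F$. Together these give $\mathbb EF\le M/(2d-1)$.
\end{proof}

Let $\ell=\lceil\log k\rceil$ and $\theta=1/(6\ell)$, so that $r=O(\log k\log d)$. Each label $y$ has a weight $w_y(i)$ for every coordinate $i$, initially $1$. Let $p_y$ be the distribution proportional to $w_y$. Like the predictor, the weights persist through all calls and all rounds.

In the next procedure, predicted classes are taken within the shrinking set $R$. There are no records, so $\tidy$ only ensures that all predicted labels have been seen.

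\begin{mdframed}
$\resolve(Z)$: set $R=Z$ and begin a \emph{phase}. While $R\ne\emptyset$, perform the following iteration.
\begin{enumerate}
\item Run $\tidy$ and pick a predicted class $G_y$. Screen the pairs
\[
(G_y,p_z),\quad(G_z,p_y),\quad(G_z,p_z)\qquad\text{for all seen labels }z,
\]
omitting empty classes. Repeat step 1 until the screening is clean.
\item Save the current predicted classes; the rest of the iteration refers to the saved ones. Test $G_y$ in all coordinates.
\begin{enumerate}
\item If a previously unseen label appears, end the iteration.
\item Otherwise, if a label $z\ne y$ appears, declare the \emph{conflict} $(G_y,y,z)$.
\item Otherwise, output $G_y$ as a cell named $y$ and delete it from $R$. If an earlier iteration of this phase also output a cell named $y$, pick $x\in G_y$, let $G'_z$ be the class saved in that iteration that contains $x$, and declare the conflict $(G'_z,z,y)$.
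\end{enumerate}
\item If a conflict $(B,z,z')$ was declared, compute $\Phi=\Fail(B,z)$. If $p_z(\Phi)\le\theta$ and $p_{z'}(\Phi)\le\theta$, double $w_z(i)$ and $w_{z'}(i)$ for all $i\in\Phi$. In either case begin a new phase.
\end{enumerate}
\end{mdframed}

Every screening leads to a mistake or to the deletion of a point, so the number of screenings is bounded. We count a conflict only when its step 3 is completed.

\begin{lemma}\label{lem:resolve}
$\resolve$ outputs only pure cells, and so is a $J$-step. A run with cap $s\le d$, with $c$ conflicts and $\mu$ mistakes, uses $O\big(sdr(c+1)+sr\mu\big)$ queries.
\end{lemma}
\begin{proof}
Purity follows from Lemma~\ref{lem:test}. Every completed iteration shows a new label, or outputs a name for the first time in its phase, or ends the phase. There are $c+1$ phases, hence $O(s(c+1))$ iterations. The number of screenings exceeds this by at most $\mu$, and each costs $O(sr)$. Steps 2 and 3 cost $O(d)$ per iteration, and $\tidy$ costs $O(s+\mu)$ in total. The bound follows since $d+sr=O(dr)$.
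\end{proof}

The main point is that conflicts are rare over the whole run, however many times $\resolve$ is called.

\begin{lemma}\label{lem:conflicts}
The expected number of conflicts in all calls together is at most $2k\ell\log d+M/d$.
\end{lemma}
\begin{proof}
Every conflict $(B,z,z')$ has two properties:
\begin{enumerate}
\item[(i)] $z$ and $z'$ are distinct leaves, and $B$ contains a point of label $z'$;
\item[(ii)] $B$ was the predicted class of $z$ in a clean screening of the same phase, which listed both $(B,p_z)$ and $(B,p_{z'})$.
\end{enumerate}
In case 2(b), these hold because a clean screening shows no new labels, so the second label had been seen before the screening. In case 2(c), the point $x$ has label $y$ by Lemma~\ref{lem:test}. It was not deleted in the earlier iteration, so its class there had a label $z\ne y$. That label had been seen because of $\tidy$, and so the earlier screening listed $(G'_z,p_z)$ and $(G'_z,p_y)$.

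The weights are constant during a phase. By (ii), a conflict that causes no doubling therefore implies a fooled screening in its phase. Different conflicts belong to different phases, so by Lemma~\ref{lem:screen} there are at most $M/d$ such conflicts in expectation.

Let $N$ be the number of conflicts that cause a doubling. At each internal node, call a child with at most half of the leaves \emph{light}, choosing one in case of a tie. Let $V_y$ be the set of nodes whose light child contains the leaf $y$. Then $|V_y|\le\ell$. For a conflict $(B,z,z')$, put $v=\lca(z,z')$. One label $y\in\{z,z'\}$ has $v\in V_y$, and we charge the conflict to that label. By (i) and Lemma~\ref{lem:test}, $i(v)\in\Phi$, so the conflict doubles $w_y(i(v))$.

Among these $N$ conflicts, suppose that $c_y$ are charged to $y$ and that $n_y$ involve $y$. Some weight of $y$ has been doubled at least $c_y/\ell$ times. Each update multiplies the total weight of $y$ by at most $1+\theta$. Hence
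\[
2^{c_y/\ell}\le d\,e^{\theta n_y}.
\]
Take logarithms and sum over $y$, using $\sum_yc_y=N$ and $\sum_yn_y=2N$:
\[
\frac N\ell\le k\log d+\frac{2\theta N}{\ln2}\le k\log d+\frac N{2\ell}.
\]
So $N\le2k\ell\log d$.
\end{proof}

\subsection{Query Complexity Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that for every integer $1\le J\le k$ there is a learner with expected cost
\begin{equation}\label{eq:tradeoff}
O\Big(\Big(\frac{k^2d}{J}+kJ^2(d+\log n)\Big)\log^4(kd)\Big).
\end{equation}

Suppose first that $J^2>d$. By \cite[Theorem 2.1]{BMSS26}, CAL learns any partition induced by $k$ boxes with $O(kd\log(1+n/kd))$ expected queries. This is $O(kJ^2\log n)$.

Now suppose that $J^2\le d$. Run the rounds of Lemma~\ref{lem:rounds}, where $A$ is $\resolve$ for caps $s\le J^2$ and $\sweep$ for larger caps. By Lemmas~\ref{lem:sweep} and~\ref{lem:resolve}, a run of $A$ with cap $s$, $c$ conflicts and $\mu$ mistakes costs
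\[
O(sdr+J^2drc+J^2r\mu).
\]
Over all rounds, the caps sum to $O(k^2\log k/J)$ and the mistakes to at most $M$. By Lemma~\ref{lem:conflicts}, the expected total, including the calls to $\splt$, is
\[
O\Big(\frac{k^2d\,r\log k}{J}+J^2r\,(kd\,\ell\log d+M)\Big).
\]
This proves \eqref{eq:tradeoff}.

If $kd\ge d+\log n$, take $J=\lfloor(kd/(d+\log n))^{1/3}\rfloor$. Both terms in the inner bracket of \eqref{eq:tradeoff} are then $O(k^{5/3}d^{2/3}(d+\log n)^{1/3})$. Otherwise $\log n>(k-1)d$, and $J=1$ makes both terms $O(k\log n)$.
\end{proof}

\section{General Decision Trees in High Dimension}\label{sec:high}

To prove Theorem~\ref{thm:high}, we use a $J$-step that spends more on each mistake and less on each unnoticed error. It keeps a single global weight vector $w$ on $[d]$, initially all ones, with normalization $p$. Screenings now use $\theta=1/(3k)$, so $r=O(k\log d)$.

\begin{mdframed}
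$\audit(Z)$: repeat the following iteration.
\begin{enumerate}
\item Run $\tidy$ and screen $(G_z,p)$ for all predicted classes. Repeat until the screening is clean.
\item In every direction, test the classes in the window, stopping at the first failure. If all tests pass, return the predicted classes.
\item Let $B$, with label $z$, be the class that failed, as it was before the mistake. Compute $\Phi=\Fail(B,z)$. If $p(\Phi)\le\theta$, double $w(i)$ for all $i\in\Phi$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
When $\audit$ returns, all windows have passed under the same predictor. Applying Lemma~\ref{lem:window} along the path from $\tp(Z)$ to any high node shows that $\audit$ is a $J$-step. Use it in Lemma~\ref{lem:rounds} with $J=\lceil\sqrt k\rceil$.

Let $N$ be the total number of doublings. By Lemma~\ref{lem:test}, each of them doubles $w(i(v))$ for one of the fewer than $k$ internal nodes $v$. Each multiplies the total weight by at most $1+\theta$. So $2^{N/k}\le d\,e^{N/(3k)}$, which gives $N\le2k\log d$.

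An iteration that is not the last of its run performs a doubling or contains a fooled screening. By Lemma~\ref{lem:screen} there are at most $2k\log d+M/d$ such iterations in expectation, and steps 2 and 3 cost $O(Jd)$ in each. In the last iteration of a run with cap $s$ they cost $O(sd)$.

A screening costs $O(sr)\le O(kr)$, and there is a mistake between the starts of any two screenings of the same run. The caps sum to $O(k^2\log k/J)$. The expected total, including $\tidy$ and $\splt$, is therefore
\[
O\Big(\frac{k^2\log k}{J}(d+r)+Jd\Big(k\log d+\frac Md\Big)+krM\Big)
=O\big(k^{3/2}d\log(kd)+k^3\log(nd)\log d\big).\qedhere
\]
\end{proof}

\section{Decision Lists and Small Branching Depth}\label{sec:lists}

In this section we prove Theorem~\ref{thm:lists}. No randomness is used.

\subsection{Decision List Learner}

\begin{definition}
Distinct labels $y_1,\dots,y_m$ occurring in $Z$ form a \emph{peeling sequence} of $Z$ if, for each $j$, there is a direction $a_j$ in which $Z\cap X_{y_j}$ precedes every point of $Z$ whose label is not among $y_1,\dots,y_j$.
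\end{definition}

If $Z'\subseteq Z$, then the members of the sequence that occur in $Z'$ form a peeling sequence of $Z'$.

For $t$ a power of two, $\peel(Z,t)$ returns disjoint cells in $Z$ with distinct names. They need not cover $Z$. If $Z=\emptyset$, it returns nothing.

\begin{mdframed}
$\peel(Z,1)$:
\begin{enumerate}
\item In each direction, query the first point of $Z$, and let $y$ be its label. Query the last point $x'\in Z$ with $g(x')=y$, and its successor in $Z$ if there is one. Repeat these last two queries, with the updated $g$, until neither is a mistake. The prefix of $Z$ ending at $x'$ is a \emph{candidate} named $y$.
\item While two candidates have the same name but differ as sets, or have different names but intersect, query a point of their symmetric difference or intersection, respectively. The answer shows that one of them, say $P$ with name $y$, is not $Z\cap X_y$. Discard it.
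\item Return the remaining candidates, without duplicates.
\end{enumerate}
$\peel(Z,2t)$:
\begin{enumerate}
\item Let $\mathcal P=\peel(Z,t)$.
\item In each direction, test the cells of $\mathcal P$ with their names, in the order of their first points. Delete from $\mathcal P$ each cell that fails. Move to the next direction once $2t+1$ cells have passed or none are left to test.
\item Let $Z'=Z\setminus\bigcup\mathcal P$ and $\mathcal P'=\peel(Z',t)$.
\item Return $\mathcal P\cup\mathcal P'$, after merging cells with equal names.
\end{enumerate}
\end{mdframed}

\begin{lemma}[Correctness]\label{lem:peel}
Let $y_1,\dots,y_m$ be a peeling sequence of $Z$ with $m\le t$. Then each $Z\cap X_{y_j}$ is one of the cells returned by $\peel(Z,t)$.
\end{lemma}
\begin{proof}
Let $t=1$. In direction $a_1$ the set $Z\cap X_{y_1}$ is a prefix. The final point $x'$ has label $y_1$ and its successor, if any, does not. So the candidate is exactly this set, and it is never discarded.

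Now consider $\peel(Z,2t)$ and a sequence of length $m\le2t$. We claim that
\begin{equation}\label{eq:pure}
\text{a cell $P$ that survives step 2 and meets some $X_{y_j}$ is pure.}
\end{equation}
Take the least such $j$, and suppose that $P$ is impure. Its other labels are not among $y_1,\dots,y_j$. So in direction $a_j$ its first point has label $y_j$ and its last point does not, and $P$ would fail this test. Since $P$ survived, it was not tested in direction $a_j$. Thus $2t+1$ earlier cells passed. Their first points have distinct labels and precede a point of $Z\cap X_{y_j}$. All of these labels are then among $y_1,\dots,y_j$, which contradicts $j\le2t$.

For $j\le t$, induction shows that $Z\cap X_{y_j}$ is a cell of $\mathcal P$, and it passes every test. So these labels do not occur in $Z'$, and no cell of $\mathcal P'$ is named after them.

For $j>t$, statement \eqref{eq:pure} shows that the points of label $y_j$ in $Z\setminus Z'$, if there are any, form exactly the surviving cell named $y_j$. The labels $y_j$ that occur in $Z'$ form a peeling sequence of $Z'$ of length at most $t$. By induction, each nonempty $Z'\cap X_{y_j}$ is the cell of $\mathcal P'$ named $y_j$. Step 4 therefore produces $Z\cap X_{y_j}$.
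\end{proof}

\begin{lemma}[Query Complexity]\label{lem:peelcost}
A run of $\peel(Z,t)$ with $\mu$ mistakes uses $O(td\log(2t)+\mu)$ queries.
\end{lemma}
\begin{proof}
A base case costs $O(d)$, plus $O(1)$ per mistake, and returns at most $2d$ cells. So $\peel(Z,t)$ returns at most $2dt$ cells. Step 2 of $\peel(Z,2t)$ thus performs at most $2dt$ failing tests and at most $2d(2t+1)$ passing tests. The cost not charged to mistakes satisfies $Q(1)=O(d)$ and $Q(2t)\le2Q(t)+O(td)$.
\end{proof}

The leaves of a decision list, read from the root downward, form a peeling sequence of $X$. Hence $\peel(X,2^{\lceil\log k\rceil})$ recovers $f$ with $O(kd\log k+M)=O(kd\log k+k\log n)$ queries. This proves the first part of Theorem~\ref{thm:lists}.

\subsection{Trees of Small Branching Depth}

Let $A$ be the following procedure on a set $Z$ with cap $s$. Run $\peel(Z,s)$ and test each resulting cell in all coordinates. Output the cells that pass, which are pure by Lemma~\ref{lem:test}. Let $Z'$ be the rest of $Z$. If it is nonempty, also output the cells of $\splt(Z')$.

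The learner starts from the single cell $X$ and repeats $\stage(A)$. After each repetition it tests all cells in all coordinates, and it stops if they all pass.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:lists}]
Let $b(v)$ be the branching depth of the subtree at $v$. Suppose that $A$ finishes on $Z$. Descend from $\tp(Z)$: while the current node has a leaf child, move to the other child. The descent stops at a node $u$ that is a leaf or a branching node.

The leaves left behind that occur in $Z$ form a peeling sequence. It has fewer than $s$ members. Otherwise Lemma~\ref{lem:peel} would give cells named after its first $s$ members, and the run would have been interrupted. By Lemma~\ref{lem:peel}, all points with these labels are output in pure cells, so $Z'\subseteq X_u$.

If $b(\tp(Z))=0$, then $u$ is a leaf and all output cells are pure. Otherwise $u$ is a branching node. By Lemma~\ref{lem:split}, each output cell $C$ is then pure or lies below a child of $u$, so $b(\tp(C))\le b(\tp(Z))-1$. By Lemma~\ref{lem:stage}, all cells are pure after $b+1$ repetitions.

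In a run with cap $s$, fewer than $s$ cells are tested after $\peel$, since their names are distinct seen labels. By Lemmas~\ref{lem:split} and~\ref{lem:peelcost}, the run costs $O(sd\log(2s)+\mu)$. The caps of one repetition sum to $O(k\log k)$, and the stopping test costs $O(kd)$. The total is $O((b+1)kd\log^2k+M)$, as claimed.
\end{proof}

\begin{thebibliography}{BLMSS26}

\bibitem[BCLP24]{BCLP24}
M.~Bressan, N.~Cesa-Bianchi, S.~Lattanzi and A.~Paudice.
Margin-based active learning of multiclass classifiers.
\emph{Journal of Machine Learning Research}, 25, 2024.

\bibitem[BLMSS26]{BLMSS26}
H.~Black, K.~G. Larsen, A.~Mazumdar, B.~Saha and G.~So.
Actively learning halfspaces without synthetic data.
In \emph{COLT}, 2026. arXiv:2509.20848.

\bibitem[BMSS26]{BMSS26}
H.~Black, A.~Mazumdar, B.~Saha and G.~So.
Query complexity of learning axis-aligned partitions.
arXiv:2610.35495, 2026.

\bibitem[BS80]{BS80}
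J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{Journal of Algorithms}, 1, 1980.

\bibitem[CAL94]{CAL94}
D.~Cohn, L.~Atlas and R.~Ladner.
Improving generalization with active learning.
\emph{Machine Learning}, 15, 1994.

\bibitem[Cla95]{Cla95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
\emph{Journal of the ACM}, 42, 1995.

\bibitem[Heg95]{Heg95}
T.~Heged\"us.
Generalized teaching dimensions and the query complexity of learning.
In \emph{COLT}, 1995.

\bibitem[HY15]{HY15}
S.~Hanneke and L.~Yang.
Minimax analysis of active learning.
\emph{Journal of Machine Learning Research}, 16, 2015.

\bibitem[Lit88]{Lit88}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
\emph{Machine Learning}, 2, 1988.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan.
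A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26, 1983.

\end{thebibliography}

\end{document}
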